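\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\tm}{T_{max}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\quad}

\begin{document}
\title{A flux-limited chemotaxis system beyond blow-up:\\ Unique global solutions and complete aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study radial solutions of the flux-limited Keller-Segel system
\[
\left\{\begin{array}{l}
\displaystyle u_t=\nabla\cdot\Big(\frac{u\nabla u}{\sqrt{u^2+|\nabla u|^2}}\Big)-\chi\,\nabla\cdot\Big(\frac{u\nabla v}{\sqrt{1+|\nabla v|^2}}\Big),\\[3mm]
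0=\Delta v-\mu+u,
\end{array}\right.\qquad\qquad(\star)
\]
with no-flux boundary conditions in a ball $\Omega\subset\R^n$. Bellomo and Winkler proved that for $\chi>1$ classical solutions can blow up in finite time. We determine how the evolution goes on.

\smallskip\noindent
For every smooth positive radial datum, $(\star)$ has exactly one global measure-valued solution in a class defined by differential inequalities, and the whole family of viscous approximations converges to it. For $n\ge2$ its singular part consists of a Dirac mass at the origin, a layer on $\pO$, and spherical shells. The shells have surface density at least $2/\sqrt{\chi^2-1}$ and obey an explicit law of motion.

\smallskip\noindent
Although for $n\ge 2$ blow-up occurs at every mass, its outcome is governed by the critical mass $|\pO|/\sqrt{\chi^2-1}$. Up to this mass, every solution that blows up converges exponentially to one Dirac measure carrying the entire population. At each larger mass this fails for some data.

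\smallskip\noindent
The proofs rest on a comparison principle for the inverse of the mass accumulation function which remains valid in the presence of shells.
\end{abstract}

\section{Introduction}

\noindent{\bf Keller-Segel systems with bounded velocities.}\quad
In the model of Keller and Segel \cite{KS}, cells may move arbitrarily fast. Bellomo, Bellouquid, Nieto and Soler \cite{BBNS} proposed a variant in which both the diffusive and the chemotactic velocity saturate. Its parabolic-elliptic prototype is
\begin{equation}\label{0}
\left\{\begin{array}{ll}
u_t=\nabla\cdot\Big(\frac{u\nabla u}{\sqrt{u^2+|\nabla u|^2}}\Big)-\chi\nabla\cdot\Big(\frac{u\nabla v}{\sqrt{1+|\nabla v|^2}}\Big), & x\in\Omega,\ t>0,\\[2mm]
0=\Delta v-\mu+u, & x\in\Omega,\ t>0,\\[1mm]
\frac{\partial u}{\partial\nu}=\frac{\partial v}{\partial\nu}=0, & x\in\pO,\ t>0,\\[1mm]
u(x,0)=u_0(x), & x\in\Omega.
\end{array}\right.
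\end{equation}
Here $\Omega=B_R(0)\subset\R^n$, and $\chi$ is the ratio of the two maximal speeds. We assume that
\begin{equation}\label{init}
u_0\in C^3(\bar\Omega)\ \mbox{ is radial and positive, and }\ \tfrac{\partial u_0}{\partial\nu}=0\ \mbox{ on }\pO,
\end{equation}
and we write $m:=\io u_0$ and $\mu:=m/|\Omega|$. The following two results are due to Bellomo and Winkler.

\medskip\noindent{\bf Theorem A} (\cite{BW1}).\
{\it If $n\ge1$, $\chi>0$ and \eqref{init} holds, then \eqref{0} has a radial classical solution with $0<u\in C^{2,1}(\bar\Omega\times[0,\tm))$, where $\tm\in(0,\infty]$. If $\tm<\infty$, then $u$ is unbounded in $\Omega\times(0,\tm)$.}

\medskip\noindent{\bf Theorem B} (\cite{BW1,BW2}).\
{\it Let $n\ge2$. If $\chi<1$, this solution is global and bounded. If $\chi>1$, then for each $m>0$ there are data of mass $m$ for which $\tm<\infty$.}

\medskip
For $n=1$ and $\chi>1$, blow-up occurs at large mass \cite{BW2}. Variants with density-dependent coefficients are treated in \cite{MOY,CMY}, and systems which limit only the chemotactic flux in \cite{CKWW,Win}. Zhigun \cite{Zh} constructed global entropy solutions of the fully parabolic system in general domains. Her result requires $\chi<1$, and in that range the density stays bounded on finite time intervals.

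\head{Continuation beyond blow-up in chemotaxis systems.}
Blow-up is usually read as the onset of aggregation. Theorem B does not tell whether an aggregate of positive mass really forms, whether the equations determine its further evolution, or how much of the population joins it.

For the classical parabolic-elliptic system these questions have a long history. In the plane, Vel\'azquez \cite{Ve} formally derived a dynamics of point masses. Global measure-valued solutions were obtained in \cite{DS,LSV}, where the continuation is found to depend on the regularization; for radial solutions in a disc see \cite{BKLN}. For $n\ge3$, Fl\"uchter \cite{Fl} recently constructed radial measure-valued solutions and showed that some of them develop a Dirac mass. For one-dimensional aggregation with a nonlinear velocity and no diffusion, James and Vauchelet \cite{JV} obtained unique global solutions. To our knowledge, no continuation of blow-up solutions to \eqref{0} has been constructed so far.

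\head{Main results: Well-posedness for all times, and a critical mass.}
From now on we assume that $\chi>1$, and we set
\[
m_c:=\frac1{\sqrt{\chi^2-1}},\qquad f(s):=\frac s{\sqrt{1+s^2}},\qquad \sigma(s):=(|s|-1)_+\,\mathrm{sign}\,s .
\]
Thus $\chi f(m_c)=1$. For $\eps\in(0,1)$, let $(u_\eps,v_\eps)$ solve the problem obtained by adding $\eps\Delta u$ to the right-hand side of the first equation in \eqref{0}. These solutions are global (Lemma \ref{lem_eps}). Generalized solutions of \eqref{0} are introduced in Definition \ref{def}, without reference to any approximation. They are weak-$*$ continuous families of radial measures of mass $m$ on $\bar\Omega$.

\begin{theo}\label{theo1}
Let $n\ge1$ and $\chi>1$, and assume \eqref{init}. Then \eqref{0} has exactly one global generalized solution $(u(t))_{t\ge0}$. It coincides with the classical solution on $[0,\tm)$, and
\[
u_\eps(\cdot,t)\stackrel{*}{\rightharpoonup}u(t)\qquad\mbox{as }\eps\searrow0,\ \mbox{ locally uniformly in }t\in[0,\infty).
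\]
Among data satisfying \eqref{init} with the same mass and a common positive lower bound, weak-$*$ convergence of the data implies convergence of the solutions in the same sense.
\end{theo}

For $n=1$, even reflection shows that symmetry is no restriction. The next theorem describes the singularities. By a \emph{shell} at time $t$ we mean a sphere $\partial B_r$, $0<r<R$, which has positive measure with respect to $u(t)$. We denote by $q^-$ and $q^+$ the limits of $-v_r$ on its inner and outer side, so that $q^+-q^-$ is its surface density.

\begin{theo}\label{theo2}
Let $n\ge2$ and $\chi>1$, and assume \eqref{init}. For each $t>0$ the measure $u(t)$ is the sum of a point mass $m_0(t)\delta_0$, a layer on $\pO$ of surface density $a(t)\ge0$, its shells, and a function $u_{ac}(\cdot,t)\ge e^{-2\chi\mu t}\inf u_0$. This function is locally bounded away from the origin, the boundary and the shells. Moreover, there is $T_0\in[\tm,\infty]$ such that the following hold.
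\begin{itemize}
\item[(i)] $m_0$ is nondecreasing, vanishes for $t<T_0$, and is positive for all $t>T_0$.
\item[(ii)] Every shell satisfies $\chi\big(f(q^+)-f(q^-)\big)\ge2$, and hence $q^+-q^-\ge2m_c$. The shells have total area at most $m/(2m_c)$, and their number is finite if $t\ne T_0$.
\item[(iii)] For a.e.\ $t>0$, the mass in each shell moves with the radial velocity $V$ determined by
\begin{equation}\label{law}
\int_{q^-}^{q^+}\sigma\big(V+\chi f(q)\big)\,dq=0 .
\end{equation}
\item[(iv)] If $\tm<\infty$, then $T_0=\tm$, or there is a shell at time $\tm$, or $a(\tm)\ge m_c$.
\end{itemize}
\end{theo}

So every blow-up concentrates positive mass on a null set, either at the blow-up time or immediately after it. Shells do occur for each $\chi>1$ (Remark \ref{rem_shell}). Finally, although Theorem B involves no critical mass, the dynamics after blow-up does.

\begin{theo}\label{theo3}
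Let $n\ge2$ and $\chi>1$.
\begin{itemize}
\item[(i)] Assume \eqref{init} and $\tm<\infty$. Suppose that either
\begin{equation}\label{small}
m\le m_c|\pO|
\end{equation}
or
\begin{equation}\label{conc}
\int_{B_r}u_0\ge\mu|B_r|\qquad\mbox{for all }r\in(0,R).
\end{equation}
Then there are $C,\lambda>0$ such that $0<m-m_0(t)\le Ce^{-\lambda t}$ for all $t>0$. In particular, $u(t)\to m\delta_0$ in total variation as $t\to\infty$.
\item[(ii)] For each $m>m_c|\pO|$ there are data of mass $m$ satisfying \eqref{init} such that $\tm<\infty$, and such that $m_0(t)>0$ and $a(t)>m_c$ for all large $t$.
\end{itemize}
\end{theo}

Condition \eqref{conc} holds for all radially nonincreasing data. The law \eqref{law} is the one selected by the term $\eps\Delta u$, and we do not claim that other regularizations select the same law. Nonradial solutions for $n\ge2$ and the fully parabolic system are not treated here.

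\head{Plan of the paper.}
As in \cite{JL,BW2} we accumulate mass, but we work with the inverse function $X$, which gives the radius of the ball containing a prescribed mass. For flux-limited diffusion this variable was used in \cite{CCM}. Concentrations are flat pieces of $X$, and there the differential equation loses its meaning. In Section \ref{sect2} we therefore supplement the usual viscosity inequalities \cite{CIL} by an integral inequality on flat pieces. This is in the spirit of Giga's solutions with shocks \cite{Gi} and of the sticky particle rule \cite{BG}. Section \ref{sect3} shows that viscous limits satisfy these inequalities.

The main difficulty is uniqueness, proved in Section \ref{sect4}. A comparison lemma, given in the appendix, deals with the shells. It does not suffice at the time $T_0$, because the chemotactic drift has an unbounded Lipschitz constant, of the unfavorable sign, where both radius and enclosed mass are small. We show that blow-up at the origin is preceded by arbitrarily small spheres on which attraction exceeds the maximal speed of diffusion. Borrowing a term from \cite{Pe}, we call them trapped. A count of sign changes as in \cite{Ma} then shows that after $T_0$ all mass near the origin moves inward. This lets us compare two solutions by a shift in time near the origin and a shift in space elsewhere. That monotonicity in time can replace a Lipschitz condition is familiar from front propagation \cite{BSS}. Theorems \ref{theo2} and \ref{theo3} are proved in Sections \ref{sect5} and \ref{sect6}.

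\section{A parabolic problem satisfied by the inverse mass function}\label{sect2}

Let $\omega_n:=|\partial B_1|$ and $M:=m/\omega_n=\mu R^n/n$. For a positive radial classical solution with viscosity $\eps\ge0$, put $w(r,t):=\int_0^r\rho^{n-1}u(\rho,t)\,d\rho$, and define $X$ by $w(X(z,t),t)=z$ for $z\in[0,M]$. We call $z$ a \emph{label}. Set
\[
q(z,r):=zr^{1-n}-\frac{\mu r}n,\qquad b(z,r):=-\chi f(q(z,r)),\qquad \K\varphi:=\frac{\varphi_{zz}}{\varphi_z^2}+\frac{n-1}{\varphi},
\]
and $A_\eps(s):=f(s)+\eps s$. Integrating the two equations gives $-v_r=q(w,r)$ and $w_t=w_r\{A_\eps(u_r/u)-b(w,r)\}$. Since $X_t=-w_t/w_r$, $u=1/(X^{n-1}X_z)$ and $-u_r/u=\K X$, we obtain
\begin{equation}\label{X}
X_t=b(z,X)+A_\eps(\K X),\qquad X(0,t)=0,\quad X(M,t)=R .
\end{equation}
We write $X_0$ for the function associated with $u_0$.

The drift $b$ is nonincreasing in $z$ and nondecreasing in $r$. For $n\ge2$ it extends continuously to $r=0$, $z>0$, with value $-\chi$. If $\varphi=0$, we read $f(\K\varphi)$ as $1$ for $n\ge2$, and $(n-1)/\varphi$ as $0$ for $n=1$. From $b_r=\chi f'(q)\big((n-1)zr^{-n}+\mu/n\big)$ and $f'(q)\le\min\{1,|q|^{-3}\}$ we see that
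\begin{equation}\label{Lip}
b_r\mbox{ is bounded on each set }\{z\le Kr^n\}\mbox{ and on each set }\{z\ge z_0\},\ z_0>0.
\end{equation}
If $n=1$, then $b_r$ is bounded everywhere.

We say that $\varphi$ \emph{touches $X$ from above} at $(z,t)$ if $\varphi=X$ at this point and $\varphi\ge X$ at all nearby points $(z',t')$ with $t'\le t$. Touching from below, and touching of functions of $t$ alone, are defined in the same way. If $X$ is nondecreasing in $z$, we write
\[
[z^-,z^+]:=\{y:\ X(y,t)=X(z,t)\}.
\]

\begin{defi}\label{def}
Let $X$ be continuous, nonnegative and nondecreasing in $z$ on $[\alpha,\beta]\times[t_0,t_1]$, and let $F$ be continuous on $(\alpha,\beta)\times[t_0,t_1]$. We call $X$ a \emph{subsolution with drift $F$} if the following hold at each $(z,t)\in(\alpha,\beta)\times(t_0,t_1]$.
\begin{itemize}
\item[(a)] If $\varphi\in C^{2,1}$ with $\varphi_z>0$ touches $X$ from above, then $\varphi_t-F\le f(\K\varphi)$.
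\item[(b)] If $X(z,t)>X(\alpha,t)$ and a $C^1$ function touches $X(z,\cdot)$ from above at $t$ with slope $V$, then
\[
V-F(z,t)\le1\ \mbox{ if }z^-=z,\qquad \int_{z^-}^z\sigma\big(V-F(y,t)\big)\,dy\le0\ \mbox{ if }z^-<z .
\]
\end{itemize}
We call $X$ a \emph{supersolution with drift $F$} if instead the following hold.
\begin{itemize}
\item[(a$'$)] If $\varphi\in C^{2,1}$ with $\varphi_z>0$ touches $X$ from below, then $\varphi_t-F\ge f(\K\varphi)$.
\item[(b$'$)] If $X(z,t)<X(\beta,t)$ and a $C^1$ function touches $X(z,\cdot)$ from below at $t$ with slope $V$, then
\[
V-F(z,t)\ge-1\ \mbox{ if }z^+=z,\qquad \int_z^{z^+}\sigma\big(V-F(y,t)\big)\,dy\ge0\ \mbox{ if }z^+>z .
\]
\end{itemize}
A \emph{solution} on $[0,T)$ is a function $X$ with $X(0,\cdot)=0$ and $X(M,\cdot)=R$ which is both a sub- and a supersolution with drift $b(z,X(z,t))$ on $[0,M]\times[0,t_1]$ for each $t_1<T$. If also $X(\cdot,0)=X_0$, then the radial measures $u(t)$ given by
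\[
\int_{\bar\Omega}\zeta(|x|)\,du(t)=\omega_n\int_0^M\zeta(X(z,t))\,dz,\qquad\zeta\in C^0([0,R]),
\]
together with $v_r(r,t):=-q\big(u(t)(B_r)/\omega_n,r\big)$, form a \emph{generalized solution} of \eqref{0}.
\end{defi}

Conditions (a) and (a$'$) are the viscosity form of \eqref{X} with $\eps=0$. Positive classical solutions yield solutions in this sense, and time translates of solutions are solutions. The sub- and supersolution properties pass to smaller rectangles. We first record the speed limits contained in (b) and (b$'$).

\begin{lem}\label{lem_speed}
Let $X$ be a solution, $z\in(0,M)$, $t>0$ and $r:=X(z,t)$. The slope $V$ of a function touching $X(z,\cdot)$ at $t$ satisfies
\begin{align}
V&\le\max\{b(z,r)+1,\ b(z^-,r)-1\}&&\mbox{if it touches from above and }r>0,\label{up}\\
V&\ge\min\{b(z,r)-1,\ b(z^+,r)+1\}&&\mbox{if it touches from below and }r<R.\label{down}
\end{align}
In particular, $X(z,\cdot)$ is Lipschitz continuous with constant $1+\chi$.
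\end{lem}

\begin{proof}
If \eqref{up} fails, then $\sigma(V-b(\cdot,r))$ is nonnegative on $[z^-,z]$ and positive at $z$. This contradicts (b). The proof of \eqref{down} is symmetric.

Next, suppose that $X(z,t)-X(z,s)>V(t-s)$ for some $s<t$ and $V>1+\chi$. Then $\tau\mapsto X(z,\tau)-V\tau$ attains its maximum over $[s,t]$ at a point $\tau>s$ where $X>0$, contrary to \eqref{up}. The lower bound follows likewise.
\end{proof}

Since $b(z^-,r)\le b(0,r)$, \eqref{up} implies
\begin{equation}\label{gamma}
V\le-\gamma(z,r),\qquad\mbox{where }\ \gamma(z,r):=\min\Big\{\chi f(q(z,r))-1,\ 1-\chi f\Big(\frac{\mu r}n\Big)\Big\}.
\end{equation}
The function $\gamma$ is nondecreasing in $z$ and nonincreasing in $r$. A label is \emph{trapped} at time $t$ if $X(z,t)>0$ and $\gamma(z,X(z,t))>0$. We put $M_0(t):=\max\{z:X(z,t)=0\}$, so that $m_0=\omega_nM_0$.

\begin{lem}\label{lem_trap}
Let $X$ be a global solution, and suppose that $r\in(0,R]$, $\gamma(z,r)>0$ and $X(z,t_0)\le r$. Then on $[t_0,\infty)$ the function $X(z,\cdot)$ is nonincreasing, and strictly decreasing while positive. It vanishes for
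\[
t\ge t_0+\int_0^r\frac{d\rho}{\gamma(z,\rho)} .
\]
If $n\ge2$, then $M_0$ is nondecreasing.
\end{lem}

\begin{proof}
Take $r'>r$ with $\gamma(z,r')>0$, and let $\Psi(s):=\int_0^sd\rho/\gamma(z,\rho)$. By \eqref{gamma}, any function touching $\Psi(X(z,\cdot))$ from above at a time when $0<X<r'$ has slope at most $-1$. As in the previous proof, $\Psi(X(z,t))+t$ is therefore nonincreasing on each interval on which $0<X<r'$. This gives the first claims. If $n\ge2$ and $z>0$, then $\gamma(z,r)>0$ for all small $r$, which gives the last one.
\end{proof}

The lemma in the appendix yields the following comparison principle.

\begin{lem}\label{lem_comp}
Let $X$ and $Y$ be solutions and $Q=[\alpha,\beta]\times[t_0,t_1]$. Suppose that for some $L>0$ we have $b(z,X)-b(z,Y)\le L(X-Y)$ at all points of $Q$ where $X>Y$. Then each connected component of $Q\cap\{X>Y\}$ meets the bottom or the sides of $Q$.
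\end{lem}

\begin{proof}
Let $O$ be a component which does not. Then $O$ is relatively open, and $X=Y$ on $\bar O\setminus O$. Hence $e^{-(L+1)t}(X-Y)$ attains a positive maximum $\eta$ in $O$. Let $\bar t$ be the first time at which it does so.

The function $Z:=Y+\eta e^{(L+1)t}$ is a positive supersolution with drift $G:=b(z,Y)+(L+1)\eta e^{(L+1)t}$, because adding a positive function of $t$ does not increase $\K\varphi$. Where $X=Z$ we have $G>b(z,X)$. Take a connected component of the compact set $\{z:(z,\bar t)\in O,\ X(z,\bar t)=Z(z,\bar t)\}$. It lies in the top of a rectangle contained in $O$ on whose sides $X<Z$. This contradicts Lemma \ref{lem_app}.
\end{proof}

\section{Construction of generalized solutions}\label{sect3}

\begin{lem}\label{lem_eps}
For $\eps\in(0,1)$ the viscous problem has a global radial classical solution, and $u_\eps\ge e^{-2\chi\mu t}\inf u_0$.
\end{lem}

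\begin{proof}
The fixed point argument of \cite[Lemma 2.1]{BW1} gives a local solution, which can be extended as long as $u_\eps$ stays bounded away from zero and bounded in $W^{1,\infty}(\Omega)$. Write $q=-v_{\eps r}\ge-\mu r/n$. At a spatial minimum of $u_\eps$ we have, as in \cite[Lemma 3.2]{BW1},
\[
u_{\eps t}\ge-\chi u_\eps\Big\{f'(q)(\mu-u_\eps)-\frac{n-1}rf(q)^3\Big\}\ge-2\chi\mu u_\eps .
\]
This proves the lower bound.

The first equation has the form $u_{\eps t}=\eps\Delta u_\eps+\nabla\cdot(u_\eps E)$ with $|E|\le1+\chi$. By Moser iteration \cite{Al}, $u_\eps$ is bounded on finite time intervals, and by radial symmetry so is $D^2v_\eps$. The equation is then quasilinear in divergence form, with ellipticity constants $\eps$ and $1+\eps$ and a flux which is Lipschitz continuous in $(x,u_\eps,\nabla u_\eps)$. The standard H\"older and gradient estimates for such equations with conormal boundary condition \cite{Li} bound $\nabla u_\eps$ on finite time intervals.
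\end{proof}

\begin{lem}\label{lem_limit}
Let $\eps_j\searrow0$. Let $u_{0j}$ satisfy \eqref{init}, have mass $m$ and a common positive lower bound, and converge weakly-$*$ to $u_0$. Then a subsequence of the corresponding solutions $X_j$ of \eqref{X} converges locally uniformly on $[0,M]\times[0,\infty)$ to a solution $X$ with $X(\cdot,0)=X_0$.
\end{lem}

\begin{proof}
\emph{Compactness.} Since $(X_j^n)_z=n/u_{\eps_j}$, Lemma \ref{lem_eps} shows that for $t\le T$ the functions $X_j(\cdot,t)$ lie in a compact set of nondecreasing functions in $C^0([0,M])$. If $\zeta$ is smooth and constant near $0$ and $R$, testing the equation with $\zeta(|x|)$ gives $|\frac d{dt}\int_0^M\zeta(X_j)\,dz|\le C(\zeta)$. These functionals separate the points of that compact set, so the maps $t\mapsto X_j(\cdot,t)$ are equicontinuous. The Arzel\`a-Ascoli theorem gives a limit $X$ with the correct initial and boundary values.

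\emph{Conditions (a) and (a$'$).} Let $\varphi$ touch $X$ from above at $(\bar z,\bar t)$. Adding $(z-\bar z)^4+(t-\bar t)^2$, we may assume that the contact is strict. Then $X_j-\varphi$ has local maxima, relative to $t\le\bar t$, at points converging to $(\bar z,\bar t)$. At these points
\[
\varphi_t\le b(z,X_j)+A_{\eps_j}\big(\varphi_{zz}/\varphi_z^2+(n-1)/X_j\big),
\]
and (a) follows in the limit. The proof of (a$'$) is the same. If $n\ge2$ and $X(\bar z,\bar t)=0$, the argument of $A_{\eps_j}$ tends to $+\infty$, in accordance with our convention.

\emph{Condition (b).} Let $g$ touch $X(\bar z,\cdot)$ from above at $\bar t$ with slope $V$, where $\bar r:=X(\bar z,\bar t)>0$, and suppose that (b) fails. In both cases of (b) we can then find $\alpha\in(0,\bar z^-)$ and $c>0$ with
\begin{equation}\label{fail}
\int_\alpha^{\bar z}\sigma\big(V-b(y,\bar r)-c\big)\,dy>0 .
\end{equation}
For $z\in[\alpha,\bar z]$ set
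\[
k_j(z):=A_{\eps_j}^{-1}\big(V-b(z,\bar r)-c\big)-\frac{n-1}{\bar r},\qquad P_j(z):=\eps_j\int_z^{\bar z}k_j(y)\,dy .
\]
We have $\eps A_\eps^{-1}\to\sigma$ locally uniformly as $\eps\to0$, so $P_j(\alpha)$ tends to the positive number in \eqref{fail}. Moreover $P_j(\bar z)=0$, and $P_j$ is concave because $k_j$ is nondecreasing. Hence $P_j(z)\ge c_1(\bar z-z)$ for large $j$, with $c_1>0$ independent of $j$.

Let $\theta_j(z):=\int_\alpha^z\eps_j/P_j$. Then $\theta_j\ge0$, $\theta_j'>0$ and $\theta_j''/\theta_j'^2=k_j$. Also $\theta_j(z)\to\infty$ as $z\nearrow\bar z$, while $\theta_j\to0$ locally uniformly on $[\alpha,\bar z)$ as $j\to\infty$. For small $h>0$, let $(z_j,t_j)$ maximize
\[
X_j(z,t)-\theta_j(z)-g(t)-(t-\bar t)^2\qquad\mbox{on }[\alpha,\bar z)\times[\bar t-h,\bar t\,].
\]
On this set $X(z,t)\le X(\bar z,t)\le g(t)$. Thus the maximal values tend to $0$, and the points $(z_j,t_j)$ accumulate only on $[\bar z^-,\bar z]\times\{\bar t\}$. In particular $X_j(z_j,t_j)\to\bar r$, and $z_j>\alpha$ and $t_j>\bar t-h$ for large $j$. Since $A_\eps$ is increasing with Lipschitz constant at most $2$, \eqref{X} gives at these points
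\[
V+o(1)\le b(z_j,X_j)+A_{\eps_j}\Big(k_j(z_j)+\frac{n-1}{X_j}\Big)=V-c+o(1),
\]
a contradiction.

\emph{Condition (b$'$).} If it fails, there are $\beta\in(\bar z^+,M)$ and $c>0$ with $\int_{\bar z}^\beta\sigma(V-b(y,\bar r)+c)\,dy<0$. We repeat the argument on $(\bar z,\beta]$ with
\[
k_j:=A_{\eps_j}^{-1}\big(V-b(\cdot,\bar r)+c\big),\qquad P_j(z):=-\eps_j\int_{\bar z}^zk_j,\qquad\theta_j(z):=-\int_z^\beta\frac{\eps_j}{P_j}.
\]
At minimum points of $X_j-\theta_j-g+(t-\bar t)^2$ we have $\K X_j\ge k_j$, and we obtain $V\ge V+c+o(1)$. This also covers the case $\bar r=0$.
\end{proof}

\section{Uniqueness. Proof of Theorem \ref{theo1}}\label{sect4}

For $n=1$, Lemma \ref{lem_comp} already gives uniqueness. In all lemmas of this section we therefore assume that $n\ge2$.

\subsection{Uniqueness before blow-up at the origin}

The following barrier argument will be used three times.

\begin{lem}\label{lem_bar}
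Let $X$ be a solution and $r_1\in(0,R]$. Let $g\in C^1((0,R])$ be positive with $r^{n-1}g(r)\to0$ as $r\to0$, and put $\Gamma(r):=\int_0^r\rho^{n-1}g(\rho)\,d\rho$. Let $\Lambda\in C^1([t_0,t_1])$ with $\Lambda'>0$. Suppose that $\Theta:=ze^{-\Lambda}-\Gamma(X)$ is nonpositive for $t=t_0$ and wherever $X\ge r_1$, but has a positive maximum on $[0,M]\times[t_0,t_1]$. Then at a maximum point we have $0<X<r_1$ and
\begin{equation}\label{bar}
\Lambda'\,\Gamma(X)<\Lambda'ze^{-\Lambda}\le\Gamma'(X)\Big\{\chi f(q(z,X))-f\Big(-\frac{g'(X)}{g(X)}\Big)\Big\}.
\end{equation}
\end{lem}

\begin{proof}
Let $\eta>0$ be the maximum. At a maximum point we have $t>t_0$, $X<r_1$ and $0<z<M$. Suppose that $X=0$ there. Since $\Gamma'(0)=0$, the function $k(ze^{-\Lambda}-\eta)$ touches $X$ from below for every $k>0$. Then (a$'$) gives $-k\Lambda'\eta\ge-1-\chi$, which is false for large $k$. Hence $X>0$, and $\varphi:=\Gamma^{-1}(ze^{-\Lambda}-\eta)$ touches $X$ from below. As $\K\varphi=-(g'/g)(\varphi)$, (a$'$) yields \eqref{bar}.
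\end{proof}

We call a solution \emph{centrally bounded} on a set of times if $z\le KX^n(z,t)$ for some $K$, all $z$ and all these times.

\begin{lem}\label{lem_before}
(i) A solution which is centrally bounded at time $t_0$ is so on $[t_0,t_0+h]$ for some $h>0$.

(ii) Let $X$ and $Y$ be solutions on $[0,T)$ with the same initial values, and let $Y$ be centrally bounded on compact subsets of $[0,T)$. Then $X=Y$.
\end{lem}

\begin{proof}
(i) Let $z\le K_0X^n(z,t_0)/n$, where necessarily $K_0\ge\mu$. Apply Lemma \ref{lem_bar} with $g=1$, $r_1=R$ and $\Lambda=\ln K$, where $K'=2\chi K^2$ and $K(t_0)=K_0$. Since $f(q(z,r))\le zr^{1-n}$, \eqref{bar} would give $2\chi z\le\chi z$. Hence $z\le K(t)X^n/n$ as long as $K$ is finite.

(ii) If $X=Y$ up to a time $t_0<T$, then by (i) both are centrally bounded on some interval $[t_0,t_0+h]$. They coincide there by \eqref{Lip} and Lemma \ref{lem_comp}.
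\end{proof}

For a global solution $X$ with $X(\cdot,0)=X_0$ we define
\begin{equation}\label{T0}
T_0:=\sup\{T\ge0:\ X\mbox{ is centrally bounded on }[0,T]\}.
\end{equation}
By Lemma \ref{lem_before}, $X$ agrees with the classical solution on $[0,\tm)$, so that $T_0\ge\tm$. By the same lemma, $T_0$ does not depend on the choice of $X$, and all such solutions coincide up to time $T_0$. In the next four lemmas, $X$ is one of them and $T_0<\infty$.

\subsection{Formation of a Dirac mass}

\begin{lem}\label{lem_dirac}
There are labels $z_k$ and times $t_k\le T_0$ such that the radii $r_k:=X(z_k,t_k)$ are positive, tend to $0$, and satisfy $q(z_k,r_k)>m_c+r_k$. Moreover, $M_0(t)>0$ for all $t>T_0$.
\end{lem}

\begin{proof}
If the first claim is false, there is $r_*\in(0,R)$ such that
\[
\chi f(q(z,X))\le\chi f(m_c+X)\le1+\chi X\qquad\mbox{whenever }0<X<r_*\mbox{ and }t\le T_0 .
\]
Apply Lemma \ref{lem_bar} on $[0,T_0]$ with the radius $r_*$, with $g(r)=r^{-1/2}$, and with $\Lambda(t)=\Lambda_0+n(\chi+2R)t$, where $\Lambda_0$ is large. Since $1-f(\frac1{2r})\le2r^2$, the right-hand side of \eqref{bar} is at most
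\[
\Gamma'(X)(\chi X+2X^2)\le n(\chi+2R)\,\Gamma(X).
\]
So \eqref{bar} is impossible, and $z\le CX^{n-1/2}$ on $[0,T_0]$.

It follows that $q(z,X)\le CX^{1/2}$, and hence $\chi f(q(z,X))\le f(1)$ when $X$ lies below some smaller radius. Apply Lemma \ref{lem_bar} again with this radius, with $g(r)=e^{-r}$, and with $\Lambda(t)=\Lambda_1+t$, where $\Lambda_1$ is large. Now the right-hand side of \eqref{bar} is nonpositive. Hence $X$ is centrally bounded on $[0,T_0]$, which by Lemma \ref{lem_before} (i) contradicts \eqref{T0}.

To prove the second claim, note that for $\rho\in(0,r_k]$,
\[
q(z_k,\rho)\ge\frac{r_k}\rho\,q(z_k,r_k)\ge m_c+r_k+m_c\Big(1-\frac\rho{r_k}\Big).
\]
Thus $\gamma(z_k,\rho)\ge c\,(r_k+1-\rho/r_k)$ for large $k$, with $c>0$ independent of $k$. By Lemma \ref{lem_trap}, $X(z_k,t)=0$ for $t\ge T_0+c^{-1}r_k\ln(1+1/r_k)$. This time tends to $T_0$ as $k\to\infty$.
\end{proof}

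\subsection{Monotonicity near the origin}

For $\delta>0$ put $D_\delta(z,t):=X(z,t+\delta)-X(z,t)$. The next lemma is the point where we need the solution to have been classical for some time.

\begin{lem}\label{lem_sturm}
There is $N$ such that for all small $\delta>0$ the function $D_\delta(\cdot,T_0-\delta)$ changes sign at most $N$ times.
\end{lem}

\begin{proof}
By Schauder theory, $u$ is smooth in $\bar\Omega\times(0,\tm)$. Regard $W:=r^{-n}w$ as a radial function on the closed ball of radius $R$ in $\R^{n+2}$. Then $W$ is smooth, $u=nW+x\cdot\nabla W>0$ and $u_r=r\Delta W$. Hence
\[
W_t=\frac{u\,\Delta W}{\sqrt{u^2+|x|^2(\Delta W)^2}}+\frac{\chi u\,(W-\frac\mu n)}{\sqrt{1+|x|^2(W-\frac\mu n)^2}},\qquad W=\frac\mu n\ \mbox{ for }|x|=R .
\]
We use the following theorem \cite{KN,Ko}: a smooth solution of a second order parabolic equation with real analytic nonlinearity, in a cylinder over a domain with analytic boundary and with analytic Dirichlet data, is real analytic in $x$ up to the boundary.

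Fix $t_0\in(0,\tm)$. By this theorem and the equation, $W_t(\cdot,t_0)$ is analytic on $[0,R]$. It does not vanish identically, for otherwise $X$ would be stationary after $t_0$ by Lemma \ref{lem_before}, and $T_0$ would be infinite. Let $N$ be the number of its zeros in $[0,R]$, counted with multiplicity. The difference quotients $\delta^{-1}(W(\cdot,t_0+\delta)-W(\cdot,t_0))$ converge to it in $C^N$, so by Rolle's theorem they have at most $N$ zeros for small $\delta$. Therefore $D_\delta(\cdot,t_0)$ changes sign at most $N$ times.

Let $t_1\in(t_0,T_0-\delta)$. By \eqref{Lip} and \eqref{T0}, Lemma \ref{lem_comp} applies on $[0,M]\times[t_0,t_1]$ to $X$ and its time translate, in either order. Since $D_\delta=0$ on the sides, each point where $D_\delta\ne0$ can be joined to the bottom by a path along which $D_\delta$ keeps its sign. Paths of opposite sign do not meet, so their endpoints at the top and at the bottom are ordered in the same way. Hence $D_\delta(\cdot,t_1)$ changes sign at most $N$ times. We finally let $t_1\nearrow T_0-\delta$.
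\end{proof}

\begin{lem}\label{lem_mon}
Suppose that $M_0(T_0)=0$. Then there is a label $z_*$, trapped at time $T_0$, such that $X(z,\cdot)$ is nonincreasing on $[T_0,\infty)$ for all $z\le z_*$.
\end{lem}

\begin{proof}
Take $z_k$ from Lemma \ref{lem_dirac}. For large $k$, Lemma \ref{lem_trap} gives $0<X(z_k,T_0)\le r_k$, so $z_k$ is trapped at time $T_0$ and $z_k\to0$. Passing to a subsequence, we may assume that this holds for all $k$ and that $(z_k)$ is strictly decreasing. By continuity, $z_k$ is also trapped shortly before $T_0$. Hence for each $k$ and all small $\delta$,
\begin{equation}\label{sides}
D_\delta(z_k,T_0-\delta)<0\qquad\mbox{and}\qquad D_\delta(z_k,t)\le0\ \mbox{ for }t\ge T_0-\delta .
\end{equation}

Call $I_k:=[z_{k+1},z_k]$ bad if $X(z,t)>X(z,s)$ for some $z\in I_k$ and $t>s\ge T_0$. In that case, for each small $\delta$, summing over steps of length $\delta$ gives a time $t'\ge T_0$ with $D_\delta(z,t')>0$. By \eqref{Lip}, Lemma \ref{lem_comp} applies on $I_k\times[T_0-\delta,t']$. In view of \eqref{sides}, it shows that $D_\delta(\cdot,T_0-\delta)$ is positive somewhere in $I_k$, and thus changes sign there. By Lemma \ref{lem_sturm}, at most $N$ intervals are bad. We can therefore take $z_*:=z_k$ with $k$ large.
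\end{proof}

\subsection{Uniqueness across blow-up at the origin}

\begin{lem}\label{lem_across}
Suppose that $M_0(T_0)=0$, and let $Y$ be any global solution with $Y(\cdot,0)=X_0$. Then $X\le Y$ on $[0,M]\times[T_0,T_0+1]$.
\end{lem}

\begin{proof}
\emph{Step 1: An upper bound for the velocity.} Choose radii $X(z_*,T_0)<\rho_1<\dots<\rho_5$ so close together that $c_0:=\gamma(z_*,\rho_5)>0$. Let $t\ge T_0$ and $X(z,t)\le\rho_5$. If $z\le z_*$, then $X(z,\cdot)$ is nonincreasing on $[T_0,\infty)$ and $X(z,t)<\rho_1$. If $z>z_*$, then $\gamma(z,\cdot)\ge c_0$ on $(0,\rho_5]$. In both cases $X(z,\cdot)$ is nonincreasing after time $t$.

Let $\omega$ be the continuous function which equals $0$ on $[0,\rho_1]$, $-c_0$ on $[\rho_2,\rho_4]$ and $1+\chi$ on $[\rho_5,\infty)$, and is affine on the two remaining intervals. By the above, \eqref{gamma} and Lemma \ref{lem_speed}, the slope $V_0$ of any function touching $X(z,\cdot)$ from above at a time $t>T_0$ with $X(z,t)>0$ satisfies
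\begin{equation}\label{omega}
V_0\le\omega(X(z,t)).
\end{equation}

\emph{Step 2: Two perturbed functions.} Fix a smooth nondecreasing $\psi$ with $\psi=0$ on $(-\infty,\rho_2]$ and $\psi=1$ on $[\rho_3,\infty)$. With positive constants to be chosen below, put
\[
\delta(t):=\delta_0e^{L(t-T_0)},\qquad d(t):=2(1+\chi)\delta(t),\qquad\eta(t):=\eta_0e^{L'(t-T_0)},
\]
and
\[
\tilde X(z,t):=X(z,t+\delta(t)),\qquad Z:=Y+d\,\psi(Y)+\eta .
\]
A test function for $\tilde X$ with time derivative $V$ corresponds to one for $X$ with time derivative $V_0$, where $V=V_0+\delta'V_0\le V_0+\delta'\omega(\tilde X)$ by \eqref{omega}. Since $\omega(\tilde X)$ is constant on flat pieces, $\tilde X$ is a subsolution with drift
\[
F:=b(z,\tilde X)+\delta'\,\omega(\tilde X).
\]

A test function $\hat\varphi$ touching $Z$ from below has the form $\varphi+d\psi(\varphi)+\eta$, where $\varphi$ touches $Y$ from below. In both (a$'$) and (b$'$) we have $\varphi_t\ge-1-\chi$, so that
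\[
\hat\varphi_t\ge\varphi_t+d'\psi+\eta'-(1+\chi)d\psi' .
\]
In case (a$'$), if $Y>0$ at the point of contact, we compute with $p:=1+d\psi'(\varphi)$ that
\[
\K\hat\varphi=\frac{\K\varphi}p+\frac{d\psi''}{p^2}+(n-1)\Big(\frac1{\hat\varphi}-\frac1{p\varphi}\Big)\le\frac{\K\varphi}p+d|\psi''|+\frac{n-1}{\rho_2}\,d\psi' .
\]
Since $|sf'(s)|\le1$, we also have $f(s/p)\le f(s)+p-1$. If $Y=0$ at the point of contact, then $f(\K\hat\varphi)\le1=f(\K\varphi)$. Altogether, $Z$ is a supersolution with drift
\[
G:=b(z,Y)+d'\psi(Y)+\eta'-C_1d\,(\psi'+|\psi''|)(Y),
\]
where $C_1$ depends only on $n$, $\chi$ and $\rho_2$.

\emph{Step 3: Choice of the constants.} Let $L_1$ bound $b_r$ on $\{r\ge\rho_2\}$. Put $C_2:=2(1+\chi)C_1\sup(\psi'+|\psi''|)$ and $L:=\max\{2L_1,C_2/c_0\}$. Let $\delta_0$ be so small that $d<\rho_4-\rho_3$ on $[T_0,T_0+1]$. By Lemma \ref{lem_dirac} and \eqref{Lip}, $b_r$ has a bound $L_2$ on $\{z\ge M_0(T_0+\delta_0)\}$. Choose $L'>\max\{L_1,L_2\}$, and let $\eta_0$ be so small that $d+\eta\le\rho_4-\rho_3$ on $[T_0,T_0+1]$. Note that $L'$ depends on $\delta_0$, but $L$ does not.

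\emph{Step 4: Comparison.} We have $\tilde X<Z$ for $z=0$ and $z=M$. The same holds at time $T_0$, where $X=Y$: if $Y\le\rho_3$ it follows from the monotonicity in Step 1, and otherwise from $\psi(Y)=1$ and the Lipschitz bound in Lemma \ref{lem_speed}.

Consider a point where $\tilde X=Z$. There $\tilde X>0$, so $z>M_0(T_0+\delta_0)$. Using $L_2$ if $Y<\rho_2$ and $L_1$ otherwise, we find
\[
b(z,\tilde X)-b(z,Y)<L_1d\,\psi(Y)+L'\eta .
\]
Since $(L-L_1)d\ge L(1+\chi)\delta$, it follows that
\[
G-F>L\delta\big\{(1+\chi)\psi(Y)-\omega(\tilde X)\big\}-C_2\delta\,{\bf 1}_{[\rho_2,\rho_3]}(Y).
\]
The right-hand side is nonnegative. Indeed, if $Y<\rho_2$, then $\tilde X\le\rho_4$ and $\omega(\tilde X)\le0$. If $Y\in[\rho_2,\rho_3]$, then $\omega(\tilde X)=-c_0$, and $Lc_0\ge C_2$. If $Y>\rho_3$, then $\psi(Y)=1$, and $\omega\le1+\chi$.

By Lemma \ref{lem_app} there can be no first time of contact. Hence $\tilde X<Z$ on $[0,M]\times[T_0,T_0+1]$. We let $\eta_0\to0$ and then $\delta_0\to0$.
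\end{proof}

\begin{proof}[Proof of Theorem \ref{theo1}]
Lemma \ref{lem_limit} gives existence. For $n=1$, uniqueness and agreement with the classical solution follow from Lemma \ref{lem_comp}.

Let $n\ge2$, and let $X$ and $Y$ be two global solutions with datum $X_0$. They coincide up to $T_0$, and they agree with the classical solution on $[0,\tm)$. Suppose that $T_0<\infty$. If $M_0(T_0)>0$, put $T_1:=T_0$. Otherwise put $T_1:=T_0+1$ and apply Lemma \ref{lem_across} in both directions. In either case $X=Y$ up to $T_1$, and $M_0(T_1)>0$. By Lemma \ref{lem_trap}, both solutions vanish for $z\le M_0(T_1)$ and $t\ge T_1$. Hence \eqref{Lip} and Lemma \ref{lem_comp} give $X=Y$ for all times.

By uniqueness, the whole sequence in Lemma \ref{lem_limit} converges. This proves the convergence of $u_\eps$. Given data $u_{0j}$ as in that lemma, choose $\eps_j\searrow0$ so that the viscous and the generalized solution with datum $u_{0j}$ differ by at most $1/j$ on $[0,M]\times[0,j]$. Lemma \ref{lem_limit} then gives the continuous dependence.
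\end{proof}

\section{The singular part. Proof of Theorem \ref{theo2}}\label{sect5}

From now on $X$ denotes the unique solution, and $X_\eps$ its viscous approximation. Diffusion can separate two labels at a relative speed close to $2$. The next lemma shows that concentration needs a drift which compensates this. Its proof is a two-point maximum principle of the kind used in \cite{AC}.

\begin{lem}\label{lem_reg}
Let $\bar t>0$, $\bar r\in(0,R)$ and $[z_1,z_2]:=\{z:X(z,\bar t)=\bar r\}$, and suppose that $b(z_1,\bar r)-b(z_2,\bar r)<2$. Then near $(\bar r,\bar t)$ the functions $u_\eps$ are bounded uniformly for small $\eps$. In particular, $z_1=z_2$.
\end{lem}

\begin{proof}
For small $h>0$ let $\alpha:=\max\{z:X(z,\bar t)=\bar r-h\}$ and $\beta:=\min\{z:X(z,\bar t)=\bar r+h\}$. These tend to $z_1$ and $z_2$ as $h\to0$. We can thus fix $h,c,\tau>0$ such that for all small $\eps$,
\[
X_\eps\ge\frac{\bar r}2\quad\mbox{and}\quad\mathrm{osc}\ b(z,X_\eps)\le2-3c\qquad\mbox{on }[\alpha,\beta]\times[\bar t-2\tau,\bar t+\tau].
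\]
Put $\ell:=\frac12\min\{z_1-\alpha,\beta-z_2\}$, and fix $\eta\in(0,\ell]$ with $\eta+2\eta^2\le\ell^2$. By the definition of $\alpha$ and $\beta$, after reducing $\tau$ there is $c_1>0$ such that for small $\eps$ and all these times,
\begin{equation}\label{gap}
X_\eps(\alpha+\eta,t)-X_\eps(\alpha,t)\ge c_1,\qquad X_\eps(\beta,t)-X_\eps(\beta-\eta,t)\ge c_1 .
\end{equation}
Given $z_0\in[\alpha+\ell,\beta-\ell]$ and $t_0\in[\bar t-\tau,\bar t+\tau]$, let
\[
\psi(z,y,t):=(y-z)+2(y-z)^2-(y+z-2z_0)^2-K(t-t_0)^2
\]
for $\alpha\le z\le y\le\beta$ and $t\in[\bar t-2\tau,t_0]$. Here $K$ is independent of $(z_0,t_0)$ and so large that $\psi\le0$ for $t=\bar t-2\tau$. We claim that
\begin{equation}\label{two}
X_\eps(y,t)-X_\eps(z,t)-\delta\psi(z,y,t)\ge0
\end{equation}
for some $\delta>0$ independent of $\eps$, $z_0$ and $t_0$.

This is clear for $y=z$ and for $t=\bar t-2\tau$. Suppose that $z=\alpha$ or $y=\beta$. If $y-z\le\eta$, then $|y+z-2z_0|\ge\ell$ and hence $\psi\le0$. Otherwise \eqref{two} follows from \eqref{gap} for small $\delta$. A negative minimum would therefore be attained with $\alpha<z<y<\beta$ and $t>\bar t-2\tau$. There $0<X_{\eps z}\le C\delta$ at both labels. Since $\psi_{yy}=\psi_{zz}=2$, we also have $X_{\eps zz}(y,t)\ge2\delta$ and $X_{\eps zz}(z,t)\le-2\delta$. Hence
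\[
\K X_\eps(y,t)\ge\frac2{C^2\delta},\qquad\K X_\eps(z,t)\le-\frac2{C^2\delta}+\frac{2(n-1)}{\bar r}.
\]
For small $\delta$, \eqref{X} now gives
\[
\delta\psi_t\ge X_{\eps t}(y,t)-X_{\eps t}(z,t)\ge2(1-c)-(2-3c)=c,
\]
which is impossible if $\delta$ is small. This proves \eqref{two}.

Taking $t=t_0$, $z=z_0-s$ and $y=z_0+s$ with $s\searrow0$, we obtain $X_{\eps z}(z_0,t_0)\ge\delta$. Since $u_\eps=1/(X_\eps^{n-1}X_{\eps z})$ and $X(\alpha+\ell,\bar t)<\bar r<X(\beta-\ell,\bar t)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo2}]
Let $T_0$ be as in \eqref{T0}. Part (i) follows from \eqref{T0} and Lemmas \ref{lem_trap} and \ref{lem_dirac}.

(ii) A shell of radius $r$ is a flat piece $[z^-,z^+]$ with $z^-<z^+$, and $q^\pm=q(z^\pm,r)$. Lemma \ref{lem_reg} gives $\chi(f(q^+)-f(q^-))\ge2$. As $f'$ is even and decreasing on $[0,\infty)$, we have $f(q^+)-f(q^-)\le2f(\frac12(q^+-q^-))$. Hence $q^+-q^-\ge2m_c$, which also bounds the total area. Shells can therefore accumulate only at the origin. As $r\to0$, $-v_r$ tends to $0$ if $t<T_0$ and to $+\infty$ if $t>T_0$. In both cases there is no shell near the origin. Lemmas \ref{lem_reg} and \ref{lem_eps} now give the stated decomposition of $u(t)$.

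(iii) For a.e.\ $t$, the function $X(z,\cdot)$ is differentiable at $t$ for every rational $z$. For two rational labels in the same shell the derivatives agree, because the difference of the two functions has an extremum at $t$. By monotonicity in $z$, all interior labels of the shell have this derivative $V$. Affine functions with slopes $V-\eta$ and $V+\eta$, $\eta>0$, touch $X(z,\cdot)$ from above and from below, respectively. Hence
\[
\int_{z^-}^z\sigma\big(V-b(y,r)\big)\,dy\le0\le\int_z^{z^+}\sigma\big(V-b(y,r)\big)\,dy\qquad\mbox{for }z\in(z^-,z^+).
\]
Letting $z\to z^+$ on the left and $z\to z^-$ on the right gives \eqref{law}. By (ii), the integral in \eqref{law} is strictly increasing in $V$, so it determines $V$.

(iv) Suppose that $T:=\tm<T_0$, that there is no shell at time $T$, and that $a(T)<m_c$. Let $B:=\chi\nabla v/\sqrt{1+|\nabla v|^2}$. If $(r_j,t_j)\to(r,T)$, then each limit $z$ of $w(r_j,t_j)$ satisfies $X(z,T)=r$. Also $|v_r|\le Cr$, because $T<T_0$. Hence $B$ extends continuously to $\Omega\times[0,T]$, and $|B|\le1-2c$ near $\pO\times\{T\}$ for some $c>0$. Cutting off and mollifying $B(\cdot,T)$, we find $B_1\in C_0^\infty(\Omega;\R^n)$ with $|B-B_1|\le1-c$ for all $t$ close to $T$.

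For such $t$ and $p\ge2$, we test with $u^{p-1}$, use $sf(s)\ge s-1$, and integrate the term containing $B_1$ by parts. This gives
\[
\frac d{dt}\io u^p+c(p-1)\io|\nabla u^p|\le Cp^2\io u^p .
\]
The Gagliardo-Nirenberg inequality yields $\io\phi\le\eta\io|\nabla\phi|+C\eta^{-n}(\io\phi^{1/2})^2$ for $\phi\ge0$ and $\eta\in(0,1)$. Taking for $\eta$ a small multiple of $1/p$, we obtain
\[
\frac d{dt}\io u^p+\io u^p\le Cp^{n+2}\Big(\io u^{p/2}\Big)^2
\]
with $C$ independent of $p$. Iteration over $p=2^k$, as in \cite{Al,BW1}, shows that $u$ is bounded up to time $T$. This contradicts Theorem A.
\end{proof}

\begin{rem}\label{rem_shell}
Shells occur for each $\chi>1$. If $m$ is large, there are labels $z<y$ in $(0,M)$ with $q(z,\frac R2)<-m_c$ and $q(y,\frac R2)>m_c$. Choose $u_0$ so that $X_0(z)$ and $X_0(y)$ are very close to $\frac R2$. Suppose that there is never a shell. By (b) and (b$'$), in a fixed neighborhood of $\frac R2$ the label $z$ moves outward and the label $y$ moves inward, at speeds bounded away from zero. The two would then cross, which is impossible.
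\end{rem}

\section{Complete aggregation. Proof of Theorem \ref{theo3}}\label{sect6}

A Dirac mass absorbs the whole population as soon as diffusion can overcome every outward drift.

\begin{lem}\label{lem_abs}
Let $n\ge2$ and $M_0(t_0)>0$. Suppose that there is $c>0$ such that $b(z,X(z,t))\le1-2c$ whenever $t\ge t_0$ and $X(z,t)>0$. Then $M-M_0(t)\le Ce^{-\lambda t}$ for some $C,\lambda>0$.
\end{lem}

\begin{proof}
After reducing $c$, choose $r_1>0$ with $\gamma(M_0(t_0),r_1)\ge c$. Choose $k>0$ with $f(-k+\frac{n-1}{r_1})\le-1+c$, and then $\lambda>0$ with $\lambda k^{-1}e^{k(R+1)}<c$. For $\eta\in(0,r_1)$ let
\[
Z(z,t):=\eta+\Big(R+1+\frac1k\ln\zeta\Big)_+,\qquad\zeta:=1-\kappa(M-z)e^{\lambda(t-t_0)},
\]
with $Z:=\eta$ if $\zeta\le0$. Here $\kappa>0$ is independent of $\eta$ and so small that $Z(\cdot,t_0)>R$. The left time derivative of $Z$ exceeds $-c$ everywhere, and $Z_{zz}/Z_z^2=-k$ where $Z>\eta$. We have $X<Z$ for $t=t_0$, for $z=0$ and for $z=M$.

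Suppose that there is a first contact. At such a point $X>0$, so $z>M_0(t_0)$. If $X\le r_1$, then \eqref{gamma} shows that the left time derivative of $Z$ is at most $-c$. If $X>r_1$, then (a) gives $Z_t\le(1-2c)+(-1+c)=-c$. Both are impossible. Letting $\eta\to0$, we find that $X=0$ wherever $\zeta\le0$. Thus $M-M_0(t)\le\kappa^{-1}e^{-\lambda(t-t_0)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo3}]
(i) The inequality $m_0(t)<m$ follows from the positivity of $u_{ac}$.

Assume \eqref{small}, which means that $MR^{1-n}=\mu R/n\le m_c$. Then $a(\tm)<m/|\pO|\le m_c$. By Theorem \ref{theo2} (iv), either $T_0=\tm$ or there is a shell at time $\tm$, of radius $r$ say. In the second case $q^-\ge-\mu r/n>-m_c$, and hence $\chi f(q^+)\ge2+\chi f(q^-)>1$. So the label $z^+$ is trapped, and it reaches the origin in finite time. In both cases $z_0:=M_0(t_0)>0$ for some $t_0$. If $t\ge t_0$ and $X(z,t)>0$, then $z>z_0$ and
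\[
b(z,X)\le b(z_0,R)=\chi f\big((M-z_0)R^{1-n}\big)<1 .
\]
Hence Lemma \ref{lem_abs} applies.

Now assume \eqref{conc}. This means that $X_0\le\bar X$, where $\bar X(z):=(nz/\mu)^{1/n}$ corresponds to the constant steady state. By \eqref{Lip} and Lemma \ref{lem_comp} we have $X\le\bar X$ for all times. Hence $a\equiv0$ and $b(z,X)\le0$. If there is a shell at time $\tm$, then $q^-\ge0$ and $\chi f(q^+)\ge2$. For its outer label, \eqref{up} then gives $V\le-1$ initially and at all smaller positive radii, and $V<0$ at slightly larger ones. As in Lemma \ref{lem_trap}, this label reaches the origin in finite time. By Theorem \ref{theo2} (iv), $M_0$ becomes positive in any case, and Lemma \ref{lem_abs} applies again.

(ii) Since $M>m_cR^{n-1}$, we can fix $0<z_1<z_2$ with $M-z_2>m_cR^{n-1}$. The function
\[
r\mapsto\min\{b(z_2,r)-1,\ b(M,r)+1\}
\]
is continuous, nondecreasing, and positive at $r=R$. So it is positive on some interval $[r_2,R]$ with $r_2\in(0,R)$. Take $r_1\in(0,r_2)$ with $\gamma(z_1,r_1)>0$, and choose $u_0$ of mass $m$ satisfying \eqref{init} with $X_0(z_1)<r_1$ and $X_0(z_2)>r_2$.

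By Lemma \ref{lem_trap}, $X(z_1,t)=0$ for large $t$. The same argument, with \eqref{down} in place of \eqref{up}, shows that $X(z_2,t)=R$ for large $t$. For these $t$ we have $m_0(t)\ge\omega_nz_1$ and $a(t)\ge(M-z_2)R^{1-n}>m_c$. In particular, $\tm<\infty$.
\end{proof}

\section{Appendix: A comparison lemma}

The following lemma was used in Lemmas \ref{lem_comp} and \ref{lem_across}. In its proof, conditions (b) and (b$'$) first show that the diffusive velocities on the contact set lie in $[-1,1]$. This allows us to invert $f$ and to construct a smooth test function for (a) and (a$'$).

\begin{lem}\label{lem_app}
On $Q=[\alpha,\beta]\times[t_0,t_1]$, let $X$ be a subsolution with drift $F$, and let $Z>0$ be a supersolution with drift $G$. Suppose that $X\le Z$ in $Q$, with strict inequality for $z\in\{\alpha,\beta\}$ and for $t<t_1$. Suppose also that $F<G$ at every point where $X=Z$. Then $X<Z$ in $Q$.
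\end{lem}

\begin{proof}
Assume that $X=Z$ somewhere.

\emph{Step 1: Doubling the time variable.} For $\eta>0$, the function
\[
X(z,t)-Z(z,s)-\frac{(t-s)^2}{2\eta}
\]
has a nonnegative maximum on $[\alpha,\beta]\times[t_0,t_1]^2$. Let $\bar t$ and $\bar s$ be the times of a maximum point. Put
\[
V:=\frac{\bar t-\bar s}\eta,\qquad d:=\max_z\{X(z,\bar t)-Z(z,\bar s)\}\ge0,
\]
and let $S$ be the set of labels at which $d$ is attained. As $\eta\to0$, the maximum points accumulate only at points $(z,t_1,t_1)$ with $X(z,t_1)=Z(z,t_1)$. We can thus fix $\eta$ such that $\bar t,\bar s>t_0$, $S\subset(\alpha,\beta)$, and
\[
\bar F:=F(\cdot,\bar t)<\bar G:=G(\cdot,\bar s)\qquad\mbox{on }S .
\]
For $z\in S$, the function $X(z,\cdot)$ is touched from above at $\bar t$, and $Z(z,\cdot)$ from below at $\bar s$, in both cases with slope $V$. Let $[z_1,z_2]$ be a connected component of $S$. It may be a single point.

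\emph{Step 2: The velocities on $[z_1,z_2]$.} We claim that
\begin{equation}\label{sub}
-1\le V-\bar G<V-\bar F\le1\qquad\mbox{on }[z_1,z_2].
\end{equation}
There are labels $z\notin S$ arbitrarily close to $z_1$ on its left. They satisfy
\[
X(z,\bar t)<Z(z,\bar s)+d\le Z(z_1,\bar s)+d=X(z_1,\bar t).
\]
Hence $X(z,\bar t)<X(z_1,\bar t)$ for all $z<z_1$. In the same way, $Z(z,\bar s)>Z(z_2,\bar s)$ for all $z>z_2$.

On $[z_1,z_2]$ the two functions differ by a constant, so they have the same maximal intervals of constancy there. Let $[y_1,y_2]$ be one of these, possibly a point. By the above, $y_2^-=y_1$ for $X(\cdot,\bar t)$, and $y_1^+=y_2$ for $Z(\cdot,\bar s)$. If $y_1=y_2$, then (b) and (b$'$) give \eqref{sub} at this point. Otherwise they give
\[
\int_{y_1}^{y_2}\sigma(V-\bar F)\le0\le\int_{y_1}^{y_2}\sigma(V-\bar G).
\]
Since $V-\bar F>V-\bar G$, it follows that $\sigma(V-\bar F)=\sigma(V-\bar G)$ on $[y_1,y_2]$. This is possible only if both arguments lie in $[-1,1]$, which proves \eqref{sub}.

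Consequently $H:=V-\frac12(\bar F+\bar G)$ satisfies $|H|<1$ near $[z_1,z_2]$. Also $X(\cdot,\bar t)>0$ there. Hence
\[
k(z):=f^{-1}(H(z))-\frac{n-1}{X(z,\bar t)}
\]
is continuous near $[z_1,z_2]$.

\emph{Step 3: Separation of variables.} Put
\[
g_1(t):=V(t-\bar t)+\frac2\eta(t-\bar t)^2,\qquad g_2(s):=V(s-\bar s)-\frac2\eta(s-\bar s)^2,
\]
and define continuous nondecreasing functions by
\[
\xi(z):=\max_t\{X(z,t)-g_1(t)\},\qquad\zeta(z):=d+\min_s\{Z(z,s)-g_2(s)\}.
\]
Let $t(z)$ and $s(z)$ be times at which these extrema are attained. The maximality in Step 1 gives
\[
X(z,\bar t)-Z(z,\bar s)-d\ \le\ \xi(z)-\zeta(z)\ \le\ -\frac{(t(z)-\bar t)^2+(s(z)-\bar s)^2}\eta .
\]
Thus $\xi\le\zeta$, with equality exactly on $S$. Moreover, $(t(z),s(z))\to(\bar t,\bar s)$ as $\mathrm{dist}(z,S)\to0$.

\emph{Step 4: A smooth test function.} Take $\alpha'<z_1$ and $\beta'>z_2$ outside $S$ and close to $[z_1,z_2]$. Since $\xi<\zeta$ at both points, there are numbers $\theta_1<\theta_2$ with
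\[
\xi(\alpha')<\theta_1<\zeta(\alpha'),\qquad\xi(\beta')<\theta_2<\zeta(\beta').
\]
For $C>C_0:=\max_{z\in[\alpha',\beta']}\int_{\alpha'}^zk$, define $\theta$ by $\theta(\alpha')=\theta_1$ and $\theta'(z)=(C-\int_{\alpha'}^zk)^{-1}$. Then $\theta'>0$ and $\theta''/\theta'^2=k$. The value $\theta(\beta')$ tends to $\theta_1$ as $C\to\infty$. It tends to $\infty$ as $C\searrow C_0$, because $k$ is bounded. We choose $C$ so that $\theta(\beta')=\theta_2$.

Since $\xi(z_1)=\zeta(z_1)$, either $\xi-\theta$ has a maximum or $\zeta-\theta$ has a minimum at some $z\in(\alpha',\beta')$. In the first case, $\theta+g_1$ plus a constant touches $X$ from above at $(z,t(z))$, and (a) gives
\[
g_1'(t(z))-F(z,t(z))\le f\Big(k(z)+\frac{n-1}{X(z,t(z))}\Big).
\]
In the second case, (a$'$) gives
\[
g_2'(s(z))-G(z,s(z))\ge f\Big(k(z)+\frac{n-1}{Z(z,s(z))}\Big).
\]
Now let $\alpha'\to z_1$ and $\beta'\to z_2$, and recall that $Z(\cdot,\bar s)\le X(\cdot,\bar t)$ on $S$. We obtain a point of $[z_1,z_2]$ at which $V-\bar F\le H$ or $V-\bar G\ge H$. Each of these inequalities means that $\bar F\ge\bar G$ at that point, a contradiction.
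\end{proof}

\end{document}
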